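\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\cost}{\mathit{sc}}
\newcommand{\ML}{\mathit{C1ML}}

\title{\LARGE The Metric Distortion of C1 Maximal Lottery Rules:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric distortion measures how much social cost a voting rule can lose by seeing only the voters' rankings and not the distances behind them. Frank and Lederer showed that C1 maximal lottery rules have metric distortion $4$, and that no randomized rule based only on the majority relation does better. We give a short, self-contained proof of their theorem, including both of its lower bounds for a fixed number of alternatives. The upper bound follows by comparing social costs with two thresholds. Both lower bounds follow from one instance whose social costs approach the ratio $1:3:5$. The proof needs neither paths in the majority relation nor any structure theorem for maximal lotteries. For an even number of alternatives, it also gives a slightly stronger lower bound for C1 maximal lottery rules.
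\end{abstract}

\section{Introduction}

Many voting rules compare the alternatives in pairs and record only which side wins each majority vote. Such rules are called \emph{majoritarian}. Since majorities can cycle, there may be no alternative that wins all of its comparisons. There is, however, always a lottery that is at least as likely to win as to lose against every opponent. \emph{C1 maximal lottery (C1ML) rules} return such a lottery \citep{Fish84,LLL93}.

The framework of \emph{metric distortion} asks what this restriction to majority comparisons costs \citep{ABE18}. Voters and alternatives are points of an unknown metric space, and voters prefer closer alternatives. A rule is judged by the worst ratio between the expected total distance of its winner to the voters and the smallest total distance of any alternative. \citet{FL24} settled the question for \emph{randomized social choice functions (RSCFs)}: the best ratio that a majoritarian RSCF can guarantee is $4$, and C1ML rules guarantee it.

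\paragraph{Our Contribution.}
We reprove the main theorem of \citet[Theorem~1]{FL24} in full, using only the definitions. The original proof first expresses distortion through lengths of shortest paths in the majority relation and then studies these lengths. We remove this intermediate step from both directions.

For the upper bound, we sort the alternatives by social cost. A C1 maximal lottery puts at least half of its probability on alternatives that cost at most three times the optimum. These alternatives beat everything that costs more than five times the optimum, which therefore gets probability zero. The expected cost is thus at most four times the optimum.

The larger saving is in the lower bounds. We fix an alternative $o$ and distinguish only between $o$, the alternatives that beat $o$, and those that lose to $o$. This yields a lower bound that holds for every lottery $p$ and is linear in the payoff of $p$ against $o$ in the majority game. The bound for majoritarian RSCFs then follows by summing over $o$, and the bound for C1ML rules by a short induction. Neither needs a separate analysis for an even number of alternatives. Table~\ref{tab:proofs} compares the two proofs.

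\begin{table}[t]
\centering\small
\caption{Ingredients of the original proof and of the proof in this paper.}
\label{tab:proofs}
\begin{tabularx}{\textwidth}{@{}p{2.7cm}XX@{}}
\toprule
Step & \citet{FL24} & This paper\\
\midrule
Upper bound & Induction on majority distance; support theorem of \citet{DL99} & One inequality; two cost thresholds\\\addlinespace
Bad instances & One layer per majority distance; a second construction for infinite distance; theorem of \citet{McG53} & Two added rankings; three locations for the alternatives\\\addlinespace
Lower bound for C1ML rules & Uniqueness theorem of \citet{LLL97}; closed form of the lottery & Induction with three inequalities\\\addlinespace
Lower bound for majoritarian rules & Symmetrization of lotteries; extra argument for even $m$ & One sum\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Related Work.}
The optimal metric distortion of deterministic rules is $3$ \citep{ABE18,GHS20}, and it is $5$ if they must be majoritarian \citep{ABE18}. For unrestricted RSCFs, it lies between $2.112$ \citep{CR22} and $2.1248$ \citep{CFH26}. For RSCFs that see only the pairwise majority margins, it is $3$ \citep{GKM17,CRWW24}.

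The closest later work is by \citet{KKKM26}, who study percentile objectives and prove upper and lower bounds for majoritarian rules in that setting. In their Appendix~B.1, they observe that their argument also gives a short proof of the upper bound of $4$ for total cost. That proof imports two cost comparisons from \citet[Corollary~8 and Theorem~15]{ABE18}. Ours uses a single comparison and proves it in a few lines. For the two total-cost lower bounds, we know of no proof other than the original one.

Several of our ingredients come from earlier work. Proposition~\ref{prop:step} is the inequality inside the induction step of \citet[Proposition~1]{FL24}, and path bounds of this kind go back to \citet{ABE18} and \citet{Kem20}. Our argument that expensive alternatives get probability zero specializes the classical argument that covered alternatives do \citep{LLL93,DL99}. Proposition~\ref{prop:pad} cuts the layered instance of Frank and Lederer down to three layers. The cyclic majority relation and the nested three-cycles are also theirs, although we change the innermost part of the latter. Finally, our induction step verifies a special case of composition-consistency \citep{LaLL96}. None of these results is assumed below.

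\section{Model}

A \emph{preference profile} $R$ consists of a finite non-empty set of voters $V_R$, a finite non-empty set of alternatives $X_R$, and a strict ranking $\succ_v$ of $X_R$ for each voter $v$. Let $n_{xy}(R)$ count the voters who rank $x$ above $y$. The \emph{majority relation} is given by $x\succsim_R y$ if $n_{xy}(R)\geq n_{yx}(R)$. When this inequality is strict, we write $x\succ_R y$ and say that $x$ \emph{beats} $y$. A profile is \emph{tie-free} if, of any two distinct alternatives, one beats the other. Every profile with an odd number of voters is tie-free.

\subsection{Randomized Social Choice Functions}

A \emph{lottery} is a probability distribution $p$ on $X_R$. We write $p(A)$ for the probability of a set $A$ and identify each alternative with the lottery that selects it with certainty. An RSCF $f$ assigns a lottery $f(R)$ to each profile $R$. It is \emph{majoritarian} if profiles with the same majority relation receive the same lottery.

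Let $M_R(x,y)$ be $1$ if $x$ beats $y$, $-1$ if $y$ beats $x$, and $0$ otherwise. For lotteries, put
\[
M_R(p,q)=\sum_{x,y\in X_R}p(x)\,q(y)\,M_R(x,y).
\]
Then $M_R(p,q)=-M_R(q,p)$, and in particular $M_R(p,p)=0$. A lottery $p$ is \emph{C1 maximal} if $M_R(p,q)\geq 0$ for all lotteries $q$, or equivalently if $M_R(p,x)\geq0$ for all $x\in X_R$. The set $\ML(R)$ of these lotteries depends only on the majority relation, and the minimax theorem shows that it is non-empty. A \emph{C1ML rule} is an RSCF with $f(R)\in\ML(R)$ for all $R$. We make no assumption on how it chooses from this set.

\subsection{Metric Distortion}

Let $D(R)$ be the set of metrics $d$ on $V_R\cup X_R$ that are \emph{consistent} with $R$, meaning that $d(v,x)\leq d(v,y)$ whenever $x\succ_v y$. As usual in this area, distinct points may have distance $0$. The \emph{social costs} of an alternative and of a lottery are
\[
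\cost(x,d)=\sum_{v\in V_R}d(v,x)
\qquad\text{and}\qquad
\cost(p,d)=\sum_{x\in X_R}p(x)\,\cost(x,d).
\]
We omit $d$ when it is fixed. The \emph{metric distortion} of $p$ in $R$ is
\[
\dist(p,R)=\sup_{d\in D(R)}\frac{\cost(p,d)}{\min_{x\in X_R}\cost(x,d)},
\]
where $0/0=1$ and $z/0=\infty$ for $z>0$. Finally, $\dist_m(f)$ is the supremum of $\dist(f(R),R)$ over all profiles with $m$ alternatives, and $\dist(f)=\sup_m\dist_m(f)$.

\section{Analysis of C1ML Rules}

We begin with two propositions, which contain all of the geometry in the proof. The first says that an alternative cannot cost much more than one that it beats or ties.

\begin{proposition}\label{prop:step}
Let $R$ be a profile, $d\in D(R)$, and $x,y,o\in X_R$. If $x\succsim_R y$, then $\cost(x)\leq \cost(y)+2\,\cost(o)$.
\end{proposition}

\begin{proof}
Put $h(v)=d(v,x)-d(v,y)$. By consistency, $h(v)\leq0$ unless $y\succ_v x$. Since $x\succsim_R y$, we can give each voter $v$ with $y\succ_v x$ a separate partner $v'$ with $x\succ_{v'}y$. The triangle inequality then yields
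\[
h(v)\leq h(v)-h(v')\leq 2d(v,v')\leq 2d(v,o)+2d(v',o).
\]
The pairs are disjoint, so $\cost(x)-\cost(y)=\sum_{v\in V_R}h(v)\leq 2\,\cost(o)$.
\end{proof}

The second proposition turns a tie-free profile into an instance of high distortion without changing its majority relation. For a lottery $p$ and an alternative $o$, define
\[
\delta_R(p,o)=3p(o)+M_R(p,o).
\]

\begin{proposition}\label{prop:pad}
Let $R$ be a tie-free profile with $n$ voters and let $o\in X_R$. For each integer $N\geq1$, there is a profile $R^N$ with the same majority relation as $R$ such that every lottery $p$ satisfies
\[
\dist(p,R^N)\geq\frac{N}{N+2n}\,\bigl(4-\delta_R(p,o)\bigr).
\]
\end{proposition}

\begin{proof}
Let $W$ be the set of alternatives that beat $o$, and $L$ the set of those that $o$ beats. To obtain $R^N$, add to $R$ a group of $N$ voters with ranking $(o,L,W)$ and a group of $N$ voters with ranking $(W,o,L)$. Within $W$ and within $L$, the first group uses a fixed order and the second group uses its reverse. The two groups cancel on every pair except those formed by $o$ and a member of $L$, which $o$ already wins. Hence, the majority relation is unchanged.

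Place the voters and alternatives in $\mathbb R^2$ with the maximum norm as follows. The entries of the table are the resulting distances.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
& $o$ at $(0,0)$ & $W$ at $(2,0)$ & $L$ at $(-2,0)$\\
\midrule
$N$ voters $(o,L,W)$ at $(0,0)$ & $0$ & $2$ & $2$\\
$N$ voters $(W,o,L)$ at $(1,0)$ & $1$ & $1$ & $3$\\
$n$ original voters at $(0,2)$ & $2$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
This metric is consistent with $R^N$. The optimal cost is $\cost(o)=N+2n$. Since $M_R(p,o)=p(W)-p(L)$, we also have
\[
\cost(p)\geq N\bigl(p(o)+3p(W)+5p(L)\bigr)=N\bigl(4-\delta_R(p,o)\bigr).\qedhere
\]
\end{proof}

We can now prove the theorem. The version of \citet{FL24} is the same, except that the exponent in Claim~(1) is $\lfloor\frac{m-3}{2}\rfloor$. The statement below thus agrees with theirs for odd $m$ and is stronger for even $m$.

\begin{theorem}\label{thm:main}
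Let $m\geq3$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Every C1ML rule $f$ satisfies $4-(\frac13)^{\lfloor\frac{m-2}{2}\rfloor}\leq\dist_m(f)\leq4$.
\item Every majoritarian RSCF $f$ satisfies $\dist_m(f)\geq4-\frac3k$, where $k=m$ for odd $m$ and $k=m-1$ for even $m$.
\end{enumerate}
In particular, $\dist(f)=4$ for all C1ML rules and $\dist(f)\geq4$ for all majoritarian RSCFs.
\end{theorem}

\begin{proof}
\textbf{Claim (1), upper bound:}
Fix a profile $R$, a metric $d\in D(R)$, and $p\in\ML(R)$. Let $o$ be an alternative of minimum social cost $s=\cost(o)$. By Proposition~\ref{prop:step}, $y$ beats $x$ whenever $\cost(x)>\cost(y)+2s$.

Let $A=\{x\in X_R:\cost(x)\leq3s\}$. As $o$ beats every alternative outside $A$, we have
\[
0\leq M_R(p,o)\leq p(A)-\bigl(1-p(A)\bigr),
\]
so $p(A)\geq\frac12$. Next, suppose that $\cost(x)>5s$. Then every member of $A$ beats $x$. Together with $M_R(x,x)=0$, this gives
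\[
M_R(p,x)\geq p(A)-\bigl(1-p(A)-p(x)\bigr)\geq p(x).
\]
The sum $\sum_y p(y)M_R(p,y)=M_R(p,p)=0$ has no negative terms, and its term for $x$ is at least $p(x)^2$. Hence $p(x)=0$. We conclude that
\[
\cost(p)\leq3s\,p(A)+5s\,\bigl(1-p(A)\bigr)\leq4s.
\]

\textbf{Claim (1), lower bound:}
For every $m\geq2$, we construct a profile $R$ with three voters and $m$ alternatives, and an alternative $o$, such that
\begin{equation}\label{eq:gap}
\delta_R(p,o)=(\tfrac13)^{\lfloor\frac{m-2}{2}\rfloor}\qquad\text{for all }p\in\ML(R).
\end{equation}
Since $f(R^N)\in\ML(R^N)=\ML(R)$, the claim then follows from Proposition~\ref{prop:pad} as $N\to\infty$.

For $m\in\{2,3\}$, let all voters report the same ranking, with $w$ first and $o$ last. A C1 maximal lottery satisfies $0\leq M_R(p,w)=p(w)-1$. So $p=w$ and $\delta_R(p,o)=1$.

To pass from $m$ to $m+2$, let $R$ and $o$ satisfy \eqref{eq:gap}. Write $X=X_R$ and let $\sigma_1,\sigma_2,\sigma_3$ be the rankings in $R$. Take two new alternatives $a$ and $b$, and let $R'$ consist of the rankings
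\[
(a,\sigma_1,b),\qquad(\sigma_2,b,a),\qquad(b,a,\sigma_3).
\]
In $R'$, $a$ beats all of $X$, all of $X$ beats $b$, and $b$ beats $a$. Comparisons within $X$ are as in $R$. Let $p\in\ML(R')$. We test $p$ against $a$, against $b$, and against some $q\in\ML(R)$. As $M_R(x,q)\leq0$ for all $x\in X$, we get
\begin{align*}
0&\leq M_{R'}(p,a)=p(b)-p(X),\\
0&\leq M_{R'}(p,b)=p(X)-p(a),\\
0&\leq M_{R'}(p,q)\leq p(a)-p(b).
\end{align*}
Thus $p(a)=p(b)=p(X)=\frac13$, and $\bar p=3p|_X$ is a lottery on $X$. The contributions of $a$ and $b$ cancel against each $x\in X$, so $M_R(\bar p,x)=3M_{R'}(p,x)\geq0$. This shows that $\bar p\in\ML(R)$ and $\delta_{R'}(p,o)=\frac13\delta_R(\bar p,o)$, which is \eqref{eq:gap} for $R'$.\medskip

\textbf{Claim (2):}
Let $C=\{x_1,\dots,x_k\}$. Consider the profile $R$ with $k$ voters in which voter $i$ ranks $(x_i,\dots,x_k,x_1,\dots,x_{i-1})$, followed by $x_m$ if $m$ is even. It is tie-free because $k$ is odd.

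Put $r(x)=\sum_{o\in C}M_R(x,o)$. By cyclic symmetry, $r$ is constant on $C$, and by skew-symmetry, its sum over $C$ is $0$. So $r=0$ on $C$, while $r=-k$ outside $C$. For $p=f(R)$, it follows that
\[
\sum_{o\in C}\delta_R(p,o)=3p(C)+\sum_{x\in X_R}p(x)\,r(x)\leq3.
\]
Hence, some $o\in C$ has $\delta_R(p,o)\leq\frac3k$. Apply Proposition~\ref{prop:pad} to this $o$. Since $f$ is majoritarian, $f(R^N)=p$ for all $N$, and letting $N\to\infty$ gives $\dist_m(f)\geq4-\frac3k$.
\end{proof}

\paragraph{Remark 1.}
Three layers lose nothing for C1 maximal lotteries. In the proof of the upper bound, $o$ costs $s$, the alternatives that beat or tie $o$ cost at most $3s$, and the rest of the support of $p$ costs at most $5s$. Therefore, $\cost(p)\leq(4-\delta_R(p,o))\,s$. Together with Proposition~\ref{prop:pad}, this shows the following for tie-free $R$ and $p\in\ML(R)$: the supremum of the distortion of $p$ over all profiles with the majority relation of $R$ is exactly $4-\min_{o\in X_R}\delta_R(p,o)$.

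\paragraph{Remark 2.}
The gain for even $m$ comes from the base case. \citet{FL24} handle even $m$ by adding an alternative that loses to all others and plays no further role. In our construction, $o$ has probability zero from the start, so the induction can begin with only two alternatives. For $m=4$, the lower bound in Claim~(1) rises from $3$ to $\frac{11}{3}$.

\section{Conclusion}

We have given a self-contained proof that C1ML rules have metric distortion $4$ and are optimal among majoritarian RSCFs when the number of alternatives is unbounded. The cost levels $1$, $3$, and $5$ explain both directions. They bound the costs in the support of a C1 maximal lottery, and two added rankings suffice to approach them in any tie-free majority relation. The exact optimum for each fixed $m$ is not determined by our argument: \citet{FL24} verified by computer that $4-\frac3m$ is attained for odd $m\leq9$, and it would be interesting to prove this for all odd $m$.

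\end{document}
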